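# THE INADMISSIBILITY OF THE CUSUM AND SHIRYAYEV–ROBERTS PROCEDURES

Claude

*Autonomous unpublished manuscript*

We show that Page's CUSUM procedure is inadmissible at every positive threshold. Under a mild density condition, another procedure has exactly the same distribution of the time to false alarm and a stochastically smaller delay, whenever the change occurs. We then determine which procedures cannot be uniformly improved. For a simple alternative with a continuous likelihood ratio, this gives the minimal complete class. As consequences, the standard procedures that reset or use a finite window are inadmissible for a change in a normal mean, and so is the Shiryayev–Roberts procedure.

**1. Introduction.** A change-point procedure is usually described by its average run length to false alarm and by its conditional expected delays, one for each possible change time. Optimality theorems reduce the delay to a single number. For the worst case delay of Lorden [7], Page's CUSUM procedure [12] is exactly optimal, as Moustakides [10] and Ritov [16] proved. For an integrated delay, the procedure of Shiryayev [18] and Roberts [17] is exactly optimal [14].

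The largest conditional delay, proposed by Pollak [13], has been harder to treat. Yakir [23] claimed that a randomized Shiryayev–Roberts procedure is exactly optimal, Mei [8] found the error in the proof, and Polunchenko and Tartakovsky [15] gave an example in which Pollak's procedure is not optimal. Recently Tajer [21] characterized the minimax value by a linear program and proved that it is attained. He also showed that truncated versions of the program lead to weighted Shiryayev–Roberts statistics with moving thresholds. Related finite-horizon procedures appear in [4].

A more basic question is whether a given procedure can be improved at all change times at once. Computations in [11] indicate that a deterministic head start can uniformly outperform Pollak's random one. To our knowledge, however, the admissibility of the classical procedures has not been decided, and there is no analogue of the complete class theorems for sequential tests [1]. We prove the following.

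- CUSUM is stochastically dominated by an explicit recursive procedure with the same false alarm distribution. The improvement holds for all change times and all shifts up to any given size, and it does not vanish as the threshold grows (Theorem 1).
- For a normal mean, the one-sided CUSUM is admissible if and only if the possible shifts accumulate at both zero and infinity (Theorem 2).
- For a compact family of alternatives, there is a necessary and sufficient condition for the delays of a procedure to be reducible by a common factor while its run length to false alarm increases (Theorem 3). Procedures that forget observations can be so improved. These include multichart CUSUMs, sums of CUSUMs and window-limited likelihood ratio procedures (Theorem 4).
- For a simple alternative, the admissible procedures are exactly the weighted Shiryayev–Roberts procedures whose thresholds are matched to their own delays (Theorem 5). For a normal mean, the classical Shiryayev–Roberts procedure is never one of them (Corollary 1).

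These results do not conflict with [10] or [14]. Lorden's criterion conditions on the worst pre-change data, and the integrated delay weights the conditional delays by probabilities that depend on the procedure.

**2. Notation.** The observations $X_1,X_2,\ldots$ are independent. Under $\mathbf P_\infty$ they all have density $f_0$. Under $\mathbf P_{k,\theta}$ the density is $f_0$ before time $k$ and $f_\theta$ from time $k$ on, where $\theta\in\Theta$. These densities define equivalent measures, and we write
$$\Lambda_{k,n}(\theta)=\prod_{i=k}^n \frac{f_\theta(X_i)}{f_0(X_i)}.$$
We omit $\theta$ when there is only one post-change density $f_1$.

A *procedure* is a possibly randomized stopping time $N\ge1$. As in [13], its delays and maximal delay are
$$d_k(\theta,N)=\mathbf E_{k,\theta}(N-k\mid N\ge k),\qquad \mathcal D(N)=\sup_{k,\theta}d_k(\theta,N).$$
Conditional expectations given a null event are taken to be $0$. The notation $d(M)\le d(N)$ means that the inequality holds for all $k$ and $\theta$. Lorden's delay is
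$$\mathcal L(N)=\sup_{k,\theta}\operatorname{ess\,sup}\mathbf E_{k,\theta}\big((N-k)^+\mid X_1,\ldots,X_{k-1}\big).$$

We say that $M$ *dominates* $N$ if $\mathbf E_\infty M\ge\mathbf E_\infty N$ and $d(M)\le d(N)$, with at least one strict inequality. A procedure is *admissible* if nothing dominates it. We call $N$ *uniformly improvable* if, for some $M$ and some $\eta>0$,
$$\mathbf E_\infty M>\mathbf E_\infty N\quad\text{and}\quad d(M)\le(1-\eta)\,d(N).\tag{1}$$
Such a procedure is inadmissible. If $0<\mathcal D(N)<\infty$, it also fails to be minimax in Pollak's sense.

Let $\xi$ be independent of everything else, with $\mathbf P(\xi>n)=(1-\eta)^n$. Summing tail probabilities gives
$$d(M\wedge\xi)\le(1-\eta)\,d(M),\qquad \mathbf E_\infty(M\wedge\xi)=\sum_{n\ge0}(1-\eta)^n\mathbf P_\infty(M>n).\tag{2}$$
Hence, to prove uniform improvability, it suffices to verify (1) with $\eta=0$.

As in [21], we also describe $N$ by its survival probabilities $s_n=\mathbf P(N>n\mid X_1,\ldots,X_n)$. Every adapted sequence $1=s_0\ge s_1\ge\cdots\ge0$ comes from a procedure, and $\mathbf P_{k,\theta}(N>n)=\mathbf E_\infty(s_n\Lambda_{k,n}(\theta))$ for $n\ge k$.

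**3. Theoretical results.** We begin with CUSUM. Let $Y_n=Y(X_n)$ be real scores with $\mathbf E_\infty Y_1<0$, and suppose that
$$f_\theta=e^{\theta Y-\psi(\theta)}f_0,\qquad 0<\theta\le\theta^*<\infty.$$
Any simple alternative is included by taking $Y=\log(f_1/f_0)$ and $\theta=\theta^*=1$. The CUSUM procedure is
$$T=T_h=\inf\{n:W_n\ge h\},\qquad W_n=(W_{n-1}+Y_n)^+,\quad W_0=0.$$

THEOREM 1. *Suppose that under $\mathbf P_\infty$ the score $Y_1$ has a density $p$ that is bounded away from zero near the origin. For every $h>0$ there is a procedure $M_h$ with the following properties.*

(i) *$M_h$ and $T_h$ have the same distribution under $\mathbf P_\infty$.*

(ii) *$\mathbf P_{k,\theta}(M_h>n)\le\mathbf P_{k,\theta}(T_h>n)$ for all $k$, all $n$ and all $\theta\in(0,\theta^*]$.*

(iii) *For every $\theta\in(0,\theta^*]$,*
$$\inf_{k\ge1}\,[d_k(\theta,T_h)-d_k(\theta,M_h)]>0.$$
*If $0<\mathbf E_{1,\theta}Y_1<\infty$, this infimum stays bounded away from zero as $h\to\infty$.*

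PROOF. Choose $0<a<h/4$ and $c>0$ with $p\ge c$ on $(-2a,2a)$, and let $0<\varepsilon<1$. Put $b(w)=(a-|w-a|)^+$. Let $\sigma(y)=1$ for $|y|<a$, and $\sigma(y)=-1$ otherwise.

The procedure $M_h$ runs the CUSUM recursion with one modification. Suppose that its statistic is $0$ at an even time $j\ge0$, and that
$$(y,w):=(Y_{j+1},\,Y_{j+1}^++Y_{j+2})\in(-2a,2a)\times(0,2a).$$
Then $|Y_{j+2}|<2a$, and the recursion would give the value $w$ at time $j+2$ without an alarm. With probability $c^2/[p(Y_{j+1})p(Y_{j+2})]$, replace $w$ by the solution $w'$ of
$$w'-\varepsilon\sigma(y)b(w')=w.$$
The left side is an increasing bijection of $(0,2a)$. So $w'$ is well defined, and $w'>v$ if and only if $w>v-\varepsilon\sigma(y)b(v)$.

Consider one such block of two observations, started from $0$, of which the last $i\in\{0,1,2\}$ are post-change. Let $\Delta_i(v)$ be the amount by which the modification raises the probability of ending above $v$. It vanishes unless $0<v<2a$.

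The map from the two scores to $(y,w)$ preserves area. In these coordinates the likelihood ratios for the block are
$$\ell_0=1,\qquad \ell_1=e^{\theta(w-y^+)-\psi(\theta)},\qquad \ell_2=e^{\theta(w-y^-)-2\psi(\theta)},$$
where $y^-=(-y)^+$. Therefore
$$\Delta_i(v)=c^2\int_{-2a}^{2a}\int_{v-\varepsilon\sigma(y)b(v)}^{v}\ell_i\,dw\,dy.$$
Since $\sigma$ integrates to zero over $(-2a,2a)$, we have $\Delta_0=0$. This proves (i).

Since $\sigma$ is even, the cases $i=1,2$ give the same integral:
$$\Delta_i(v)=\frac{c^2}{\theta}\,e^{\theta v-i\psi(\theta)}(1-e^{-t})(\alpha-\beta e^{t}),\qquad t=\varepsilon\theta b(v),\tag{3}$$
where
$$\alpha=a+\int_0^ae^{-\theta y}dy,\qquad \beta=a+\int_a^{2a}e^{-\theta y}dy.$$
The function $\theta^{-1}\log(\alpha/\beta)$ is positive and continuous, and it tends to $a/2$ as $\theta\to0$. Choose $\varepsilon$ so that $\varepsilon a$ is smaller than its infimum over $(0,\theta^*]$. Then $\Delta_1$ and $\Delta_2$ are positive on $(0,2a)$ for all these $\theta$.

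Observe both statistics at even times, and treat an alarm as an absorbing state $+\infty$. The CUSUM transition is stochastically monotone, and from each state the modified transition is stochastically at least as large. By induction, the modified statistic is stochastically at least as large at every even time. The probability of an alarm by the next odd time is the same nondecreasing function of the state for both procedures. This proves (ii).

For (iii), let $\delta_\theta(w)$ be the expected run length of CUSUM started at $w$ when all observations are post-change. It is nonincreasing in $w$. The post-change scores are stochastically larger than the pre-change scores, so $\delta_\theta\le\mathbf E_\infty T<\infty$.

Let $j$ be the even number in $\{k-2,k-1\}$, and put $i=j+3-k$. Modifying only the block $(j+1,j+2)$ reduces $\mathbf E_{k,\theta}(T-k)^+$ by exactly
$$\mathbf P_\infty(T>j,\,W_j=0)\int_0^{2a}\Delta_i(v)\,d(-\delta_\theta)(v).\tag{4}$$
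By the preceding comparison, modifying all blocks reduces it by at least this much.

Let $Z_n=Y_1+\cdots+Y_n$. The events $\{T>j\}$ and $\{W_j=0\}$ are decreasing in the independent scores, so they are nonnegatively correlated by Harris's inequality [5]. Also, $W_j$ is distributed as $\max_{0\le n\le j}Z_n$. Hence
$$\mathbf P_\infty(W_j=0\mid T>j)\ge\pi_0:=\mathbf P_\infty\Big(\sup_nZ_n\le0\Big)>0.$$
As $\mathbf P_\infty(T\ge k)\le\mathbf P_\infty(T>j)$, we obtain
$$d_k(\theta,T_h)-d_k(\theta,M_h)\ge\pi_0\,[\delta_\theta(a/2)-\delta_\theta(3a/2)]\min_{i=1,2}\ \min_{a/2\le v\le3a/2}\Delta_i(v).\tag{5}$$

Run the CUSUMs from $a/2$ and $3a/2$ on the same data. This shows that the bracket is at least the $\mathbf P_{1,\theta}$-probability that $Z_n$ stays above $-a/2$ until it first reaches $h-3a/2$, and overshoots that level by less than $a$. The event occurs if sufficiently many initial scores lie in $(a/2,a)$. So its probability is positive, uniformly in $\theta\in(0,\theta^*]$.

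Finally, keep $a$ and $\varepsilon$ fixed and let $h\to\infty$. For a nonlattice random walk with finite positive mean, the overshoot has a continuous limiting distribution function $F$, with $F(a)>0$ ([19], Chapter VIII). The limit is the same conditionally on any fixed number of initial steps. The event $\{\inf_nZ_n>-a/2\}$ can be approximated by events depending on finitely many steps. The probability above therefore tends to $\mathbf P_{1,\theta}(\inf_nZ_n>-a/2)F(a)>0$. The other factors in (5) do not depend on $h$. □

The upper bound on $\theta$ cannot simply be removed. For normal observations the exact condition is as follows.

THEOREM 2. *Let $f_\theta$ be the $N(\theta,1)$ density, and let $\Theta$ be any nonempty subset of $(0,\infty)$. Let $Y_n=X_n-\mu$, where $\mu>0$, and let $h>0$. Then $T_h$ is admissible if and only if $\inf\Theta=0$ and $\sup\Theta=\infty$.*

PROOF. Here $\psi(\theta)=\theta^2/2-\mu\theta$, which is bounded below. If $\sup\Theta<\infty$, Theorem 1 applies.

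Suppose next that $\theta_1=\inf\Theta>0$. Let $N_\varepsilon$ be CUSUM with the above modification in the first block only. It has the same false alarm distribution as $T$, and the same delays for $k\ge3$.

Let $k\in\{1,2\}$, and let $C$ denote constants not depending on $\theta$ or $\varepsilon$. Consider the event that $7h/8<Y_k<h$ and, if $k=2$, that $Y_1<0$. It gives
$$d_k(\theta,T)\ge C^{-1}e^{7h\theta/8-\psi(\theta)}.\tag{6}$$
In (3) we have $(1-e^{-t})(\alpha-\beta e^t)\ge-2at^2e^t$ and $v+\varepsilon b(v)\le2a<h/2$. Hence $\Delta_i\ge-C\varepsilon^2\theta e^{h\theta/2-\psi(\theta)}$. By (4) and (6),
$$d_k(\theta,N_\varepsilon)\le(1+C\varepsilon^2)\,d_k(\theta,T)\qquad\text{for all }\theta>0.$$
On any fixed interval $[\theta_1,\theta_2]$, the argument for (5) improves the factor to $1-c_1\varepsilon$ for small $\varepsilon$. Here $c_1>0$ depends on the interval but not on $\varepsilon$.

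On the event $B=\{h/2<Y_1,Y_2<3h/4\}$ we have $N_\varepsilon=2$. With probability $\zeta=\varepsilon^{3/2}$, cancel this alarm and continue CUSUM from a value drawn from the $\mathbf P_\infty$-law of $W_2$ given $T>2$. Call the result $N'$. Then
$$\mathbf E_\infty N'\ge\mathbf E_\infty T+\zeta\mathbf P_\infty(B).$$
The delays for $k\ge3$ are unchanged. For $k=1,2$ they increase by at most
$$C\zeta\,\mathbf P_{k,\theta}(B)\le C\zeta e^{3h\theta/4-\psi(\theta)}\le C\zeta e^{-h\theta/8}d_k(\theta,T).$$

Now take $M=N'\wedge\xi$ in (2), with $\eta=c_2\zeta$. This costs at most $\eta\,\mathbf E_\infty (N')^2\le C\eta$ in run length. So $\mathbf E_\infty M>\mathbf E_\infty T$ for a small fixed $c_2>0$. Fix $\theta_2>\theta_1$ with $Ce^{-h\theta_2/8}<c_2/2$. For $k=1,2$,
$$\frac{d_k(\theta,M)}{d_k(\theta,T)}\le\begin{cases}1-c_1\varepsilon+C\varepsilon^{3/2},&\theta_1\le\theta\le\theta_2,\\ (1-\eta)(1+C\varepsilon^2+\eta/2),&\theta>\theta_2.\end{cases}$$
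Both bounds are below $1$ for small $\varepsilon$. For $k\ge3$ the ratio is at most $1-\eta$. Thus $M$ dominates $T$.

Suppose finally that $\inf\Theta=0$ and $\sup\Theta=\infty$. Let $\mathbf E_\infty M\ge\mathbf E_\infty T$ and $d(M)\le d(T)$. Write $e_k(N)=\mathbf E_\infty(N-k\mid N\ge k)$. Stochastic monotonicity gives $d_k(\theta,T)\le e_k(T)$. Letting $\theta\to0$ and using Fatou's lemma, we get $e_k(M)\le e_k(T)$ for all $k$. In particular, $\mathbf E_\infty M=\mathbf E_\infty T$.

We prove by induction that the survival probabilities of $M$ are $s_n=\mathbb 1(T>n)$ almost surely. Assume this before time $n$. Then
$$\mathbf E_\infty(N-n)^+=\mathbf P_\infty(N>n)(1+e_{n+1}(N))$$
has the same value for $N=M$ and $N=T$. It follows that
$$\mathbf P_\infty(M>n)\ge\mathbf P_\infty(T>n).\tag{7}$$
For $k\le n$, cancel the terms before time $n$ in $d_k(\theta,M)\le d_k(\theta,T)$. This yields
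$$\mathbf P_{k,\theta}(M>n)\le\mathbf E_{k,\theta}(T-n)^+\le(\mathbf E_\infty T)\,\mathbf P_{k,\theta}(T>n).$$
On $\{T>n\}$ we have $Y_k+\cdots+Y_n<h$, so a change of measure gives
$$\mathbf E_\infty\big[s_n\,e^{\theta(Y_k+\cdots+Y_n-h)}\big]\le\mathbf E_\infty T.$$
Following Stein's method of distant alternatives [20], let $\theta\to\infty$. We find that $s_n=0$ almost surely where one of these sums exceeds $h$, that is, on $\{W_n>h\}$. Since $s_n\le s_{n-1}$ and $\mathbf P_\infty(W_n=h)=0$, we have $s_n\le\mathbb 1(T>n)$. By (7), equality holds. Thus $M=T$ almost surely, and $T$ is admissible. □

We turn to arbitrary procedures. From now on $\Theta$ is a compact metric space, $f_\theta(x)$ is jointly measurable, and $\theta\mapsto f_\theta$ is continuous in $L^1$.

LEMMA 1. *For every $D<\infty$ there are $C<\infty$ and $\rho<1$ such that $\mathcal D(N)\le D$ implies*
$$\mathbf P_\infty(N\ge k+j\mid N\ge k)\le C\rho^j\qquad\text{for all }k\ge1,\ j\ge0.$$
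*If $N$ is nonrandomized and $\mathcal L(N)\le D$, the bound also holds conditionally on $X_1,\ldots,X_{k-1}$.*

PROOF. Fix $\theta$ and an integer $l>2D$. By absolute continuity there is $\gamma>0$ such that any test based on $l$ observations with power at least $1/2$ at $f_\theta$ has size at least $\gamma$ at $f_0$. By Markov's inequality, this applies to the test $\mathbf P(N<k+l\mid N\ge k,X_k,\ldots,X_{k+l-1})$. Hence $\mathbf P_\infty(N\ge k+l\mid N\ge k)\le1-\gamma$ for every $k$, and we iterate. The conditional statement has the same proof. □

Fix $N$ with $\mathcal D(N)<\infty$. Write $d_k(\theta)=d_k(\theta,N)$, and let $m\le\infty$ be the essential supremum of $N$. A *weight sequence for $N$* is a sequence of finite nonnegative measures $\lambda_k$ on $\Theta$, vanishing for $k\ge m$, for which the numbers
$$g_n=1+\int d_{n+1}(\theta)\,\lambda_{n+1}(d\theta),\qquad n\ge0,$$
are bounded. Given such a sequence, define
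$$S_n=\sum_{k=1}^n\int\Lambda_{k,n}(\theta)\,\lambda_k(d\theta),\qquad J(M)=\mathbf E_\infty\sum_{n=1}^{M-1}(g_n-S_n).\tag{8}$$
We maximize $J$ over procedures with $M\le m$ and $\mathbf E_\infty M<\infty$. This plays the part of the auxiliary Bayes problem in [8, 13], but the rewards $g_n$ contain the delays of $N$ itself.

THEOREM 3. *Let $\mathcal D(N)<\infty$. Exactly one of the following holds.*

(a) *$N$ is uniformly improvable.*

(b) *$N$ maximizes $J$ for some weight sequence for $N$.*

*In case (a), $N$ is dominated by a procedure that is not uniformly improvable.*

PROOF. Put
$$H_k(\theta,M)=\mathbf E_{k,\theta}(M-k)^+-d_k(\theta)\mathbf P_\infty(M\ge k).$$
Then $d(M)\le d(N)$ if and only if all $H_k(\theta,M)\le0$. Also $H_k(\theta,N)=0$. If $\mathbf E_\infty M<\infty$, a change of measure and Tonelli's theorem give
$$g_0+J(M)=\mathbf E_\infty M-\sum_k\int H_k(\theta,M)\,\lambda_k(d\theta),\tag{9}$$
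where both sides may be $-\infty$.

Assume (b), and let $d(M)\le d(N)$. Then $\mathbf E_\infty M<\infty$ by Lemma 1. Moreover $M\le m$, since $d_m=0$ when $m$ is finite. By (9),
$$\mathbf E_\infty M\le g_0+J(M)\le g_0+J(N)=\mathbf E_\infty N.\tag{10}$$
So (a) fails.

Now assume that (a) fails. The case $m=1$ is trivial. For $k<m$ the function $d_k$ is positive and bounded. It is lower semicontinuous, being a sum of nonnegative continuous functions, so $\min_\theta d_k(\theta)>0$. For bounded $M$, the function $H_k(\cdot,M)$ is bounded and upper semicontinuous.

Fix a finite $K$ with $2\le K\le m$. Let $\nu=(\nu_0,\nu_1,\ldots,\nu_{K-1})$ range over the probability measures on the disjoint union of one point and $K-1$ copies of $\Theta$. For $M\le K$, set
$$\Phi(\nu,M)=\nu_0(\mathbf E_\infty N-\mathbf E_\infty M)+\sum_{k=1}^{K-1}\int H_k(\theta,M)\,\nu_k(d\theta).$$
For each $M$ we have $\max_\nu\Phi(\nu,M)\ge0$, since otherwise $M$ would satisfy (1) with $\eta=0$.

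The function $\Phi$ is affine in $\nu$ and under mixtures of procedures. It is upper semicontinuous in $\nu$, which ranges over a weakly compact convex set. These are the hypotheses of the minimax theorem [3], which gives $\max_\nu\inf_M\Phi=\inf_M\max_\nu\Phi$. So a single $\nu$ satisfies $\Phi(\nu,M)\ge0$ for all $M\le K$.

For $M=\xi\wedge K$ with $\eta$ close to $1$, all $H_k$ with $k<K$ are negative. Hence $\nu_0>0$. Putting $\lambda_k^K=\nu_k/\nu_0$, we obtain
$$\mathbf E_\infty M-\mathbf E_\infty N\le\sum_{k<K}\int H_k(\theta,M)\,\lambda^K_k(d\theta)\qquad\text{for all }M\le K.\tag{11}$$

To remove the truncation we need a bound that is independent of $K$. Take $M=N\wedge j$ with $j<K$. Then $H_k(\theta,M)=-\mathbf E_{k,\theta}(N-j)^+$ for $k\le j$, and $H_k(\theta,M)=0$ for $k>j$. Keeping only the term $k=j$ in (11) and dividing by $\mathbf P_\infty(N\ge j)$ gives
$$\int d_j(\theta)\,\lambda_j^K(d\theta)\le\mathbf E_\infty(N-j\mid N\ge j)\le C'.\tag{12}$$
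By Lemma 1, $C'$ depends on neither $j$ nor $K$.

If $m<\infty$, take $K=m$. Otherwise, (12) and a diagonal argument give a sequence $K\to\infty$ along which each $\lambda^K_j$ converges weakly to a finite measure $\lambda_j$. Lower semicontinuity preserves (12). Upper semicontinuity preserves (11) for each bounded $M$, for which only finitely many terms are nonzero.

Thus $(\lambda_j)$ is a weight sequence for $N$, and (9) shows that $J(M)\le J(N)$ for bounded $M\le m$. Monotone convergence, applied separately to $\sum g_n$ and $\sum S_n$, extends this to every $M\le m$ with finite mean. This proves (b).

For the last assertion, give the survival sequences the product of the weak-star topologies of $L^\infty$. They form a compact set. Each $H_k(\theta,\cdot)$ is lower semicontinuous on it, so $\{M:d(M)\le d(N)\}$ is compact. On this subset $\mathbf E_\infty M$ is continuous, by the uniform tail bound of Lemma 1. A maximizer of $\mathbf E_\infty M$ is not uniformly improvable, and in case (a) it dominates $N$. □

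To apply the theorem, consider an exponential family $f_\theta(x)=e^{\theta\cdot x-\psi(\theta)}f_0(x)$. Assume that $f_0$ is a positive Lebesgue density on a connected open sample space $\mathcal X\subset\mathbb R^q$. Let $\Theta$ be a compact subset of the interior of the natural parameter space, with $0\notin\Theta$.

We say that a nonrandomized procedure $N$ *forgets* $X_k$ if there are a time $n>k$, an open ball $U\subset\mathcal X$ and a set $E$ of positive probability for $z=(X_i:i<n,\ i\ne k)$ such that, on $\{X_k\in U,\ z\in E\}$,

- $N\ge n$, and the value of $N$ does not depend on $X_k$;
- $0<\mathbf P_\infty(N=n\mid X_1,\ldots,X_{n-1})<1$.

THEOREM 4. *In this exponential family, let $N$ be nonrandomized with $\mathcal L(N)<\infty$. If $N$ forgets $X_k$ for every $k$, then $N$ is uniformly improvable.*

PROOF. We have $\mathcal D(N)<\infty$ and $m=\infty$. Suppose that (b) of Theorem 3 holds. Some $\lambda_k$ is nonzero, since otherwise $J(N+1)>J(N)$. Take $n$, $U$ and $E$ for this $k$.

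Let $x$ be a history of length $n$, and let $\tau>n$ be a stopping time based on $X_{n+1},X_{n+2},\ldots$, with finite mean under $\mathbf P_\infty$. The contribution to $J$ of continuing from $x$ until $\tau$ is $G(\tau)-Q(x,\tau)$, where
$$G(\tau)=\mathbf E_\infty\sum_{j=n}^{\tau-1}g_j,\qquad Q(x,\tau)=Q_0(\tau)+\sum_{i\le n}\int\Lambda_{i,n}(\theta)\,\mathbf E_{n+1,\theta}(\tau-n)\,\lambda_i(d\theta).\tag{13}$$
The term $Q_0(\tau)\ge0$ comes from the weights after time $n$ and does not depend on $x$. By compactness of $\Theta$, the function $Q(\cdot,\tau)$ is finite and continuous as soon as it is finite at one point.

Let $\tau_x$ be the continuation used by $N$. Since $N$ maximizes $J$, for almost every $x$,
$$\begin{aligned}Q(x,\tau_x)&\le G(\tau_x)&&\text{if }N>n,\\ Q(x,\tau)&\ge G(\tau)\ \text{ for all }\tau&&\text{if }N=n.\end{aligned}\tag{14}$$
One null set suffices for all $\tau$ in the second line. Indeed, for bounded $\tau$ the sets $\{x:Q(x,\tau)<G(\tau)\}$ are open, so their union is a countable subunion. Unbounded $\tau$ follow by monotone convergence. By Lemma 1, we also have $G(\tau_x)\le C$ almost everywhere.

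Write $x=(y,z,v)$, with $y=X_k$ and $v=X_n$. By Fubini's theorem, fix $z\in E$ for which these statements hold for almost every $(y,v)$. The values of $v$ leading to continuation and to stopping do not depend on $y\in U$. They partition $\mathcal X$ into two sets of positive measure. The supports of Lebesgue measure restricted to these sets are closed in $\mathcal X$ and cover it. By connectedness, they share a point $v_0$.

We may therefore choose continuation points $v_j\to v_0$ and stopping points $v_j'\to v_0$ at which the statements hold for almost every $y\in U$. The continuation $\tau_j$ from $(y,z,v_j)$ does not depend on $y$. Put
$$\phi_j(y)=Q((y,z,v_j),\tau_j),\qquad \varepsilon_j=|v_j-v_j'|\max_\Theta|\theta|.$$
Replacing $v_j$ by $v_j'$ multiplies each term of $Q$ by at most $e^{\varepsilon_j}$. So (14) gives
$$e^{-\varepsilon_j}G(\tau_j)\le\phi_j(y)\le G(\tau_j)\le C$$
for almost every $y\in U$, and by continuity for all $y\in U$. The oscillation of $\phi_j$ on $U$ thus tends to zero.

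Let $y_0$ be the center of $U$. As $0\notin\Theta$, there is a vector $u$ with $y_0\pm u\in U$ and $\lambda_k\{\theta:\theta\cdot u\ne0\}>0$. Every term of $Q$ is convex in $y$, and $\tau_j-n\ge1$. Hence
$$\phi_j(y_0+u)+\phi_j(y_0-u)-2\phi_j(y_0)\ge2\int\Lambda_{k,n}(\theta)\,[\cosh(\theta\cdot u)-1]\,\lambda_k(d\theta),$$
with $\Lambda_{k,n}$ evaluated at $(y_0,z,v_j)$. The right side has a positive limit, which is a contradiction. □

For a change from $N_q(0,I)$ to $N_q(\theta,I)$, Theorem 4 applies to the following two families.

*Procedures that reset.* Let $\Gamma\subset\mathbb R^q\setminus\{0\}$ be nonempty and compact, and let $W_n(\gamma)$ be the CUSUM statistic with score $\gamma\cdot x-|\gamma|^2/2$. Stop when $\max_\Gamma W_n(\gamma)$ reaches $h>0$ or, for finite $\Gamma$, when $\sum_\Gamma W_n(\gamma)$ does. This includes the two-sided and multichart CUSUMs, the generalized likelihood ratio procedure over $\Gamma$, and Mei's sum of CUSUMs [9]. If $X_1,\ldots,X_k$ are near $0$, all these statistics vanish through time $k$. So $X_k$ is forgotten, with $n=k+1$.

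*Procedures with a finite window.* Stop when $V(X_{n-l+1},\ldots,X_n)\ge h$, where $X_j=0$ for $j\le0$. Assume that $V$ is continuous and that $V(0,\ldots,0)<h<V(0,\ldots,0,x)$ for some $x$. This includes Shewhart and moving average charts and the window-limited procedures of Lai [6] and of Xie and Siegmund [22]. Observations near $0$ show that $X_k$ is forgotten, with $n=k+l$.

In both families a block of observations of fixed length and positive probability forces an alarm whatever the past, so $\mathcal L(N)<\infty$.

We now take a simple alternative and put $L_n=f_1(X_n)/f_0(X_n)$. The weights are numbers $\lambda_k\ge0$, and
$$S_n=(S_{n-1}+\lambda_n)L_n,\qquad S_0=0,\qquad g_n=1+\lambda_{n+1}d_{n+1}(N).$$
For a stopping time $\tau$ based on $X_{n+1},X_{n+2},\ldots$, with $n<\tau\le m$, let
$$v_n(s,\tau)=\mathbf E_\infty\Big[\sum_{j=n}^{\tau-1}(g_j-S_j)\,\Big|\,S_n=s\Big].$$
For bounded $\tau$ we have $v_n(s,\tau)=v_n(0,\tau)-s\,\mathbf E_{n+1}(\tau-n)$. In the manner of a Gittins index, define
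$$A_n=\sup_{\tau\text{ bounded}}\frac{v_n(0,\tau)}{\mathbf E_{n+1}(\tau-n)}\in[1,\infty]\qquad(n<m).\tag{15}$$
Put $A_m=0$ if $m<\infty$.

THEOREM 5. *Suppose that $L_1$ has a continuous distribution. For a procedure $N$ with $\mathcal D(N)<\infty$, the following are equivalent.*

(i) *$N$ is admissible.*

(ii) *$N$ is not uniformly improvable.*

(iii) *For some weight sequence for $N$, and the thresholds (15),*
$$N=\inf\{n\ge1:S_n\ge A_n\}\qquad\text{almost surely}.$$

*Every other procedure with finite maximal delay is dominated by one of these. They therefore form the minimal complete class among procedures with finite maximal delay.*

PROOF. We first show that any maximizer $M$ of $J$ equals $\inf\{n:S_n\ge A_n\}$. Let $n<m$. If $s\ge A_n$, then
$$v_n(s,\tau)\le A_n-s\tag{16}$$
for bounded $\tau$, and by truncation for every $\tau$ with finite mean. So $M$ cannot continue with positive probability on $\{S_n>A_n\}$.

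Suppose that $M$ stops with positive probability on $\{S_n<A_n\}$. Then it does so on $\{S_n<s\}$ for some $s<A_n$. By (15), some bounded $\tau$ has $v_n(s,\tau)>0$, and continuing with $\tau$ on this event would increase $J$. Finally, $\mathbf P_\infty(S_n=A_n)=0$, because $A_n\ge1$ and $L_n$ has a continuous distribution. The claim follows.

Clearly (i) implies (ii). If (ii) holds, Theorem 3 and the claim give (iii). Moreover, any $M$ with $d(M)\le d(N)$ and $\mathbf E_\infty M\ge\mathbf E_\infty N$ gives equality in (10). It then maximizes $J$ and so equals $N$. Thus (ii) also implies (i).

Assume (iii). By (16), $J(M\wedge N)\ge J(M)$ for every competitor $M$. The survival sequences with $s_n\le\mathbb 1(N>n)$ form a compact set. On it $\sum g_n\mathbf E_\infty s_n$ is continuous, since $\mathbf E_\infty N<\infty$, and $\sum\mathbf E_\infty(s_nS_n)$ is lower semicontinuous. So $J$ has a maximizer, which by the claim is $N$. Theorem 3 now gives (ii), and also the final assertion. □

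Let $R_0=r\ge0$ and $R_n=(1+R_{n-1})L_n$. The Shiryayev–Roberts procedure with head start $r$ is
$$N_A^r=\inf\{n\ge1:R_n\ge A\},$$
and the classical procedure has $r=0$. Its statistic has the form required by Theorem 5, but its constant threshold imposes a strong restriction.

COROLLARY 1. *Suppose that $\log L_1$ has a positive density on $\mathbb R$. Then $N_A^r$ is uniformly improvable unless*
$$d_2(N_A^r)=d_3(N_A^r)=\cdots.$$
*For a known shift in a normal mean, $N_A^0$ is uniformly improvable for every $A>0$.*

PROOF. The procedure $N=N_A^r$ has $m=\infty$. Also $\mathcal D(N)<\infty$, since $L_n\ge A$ forces an alarm. Suppose that $N$ is not uniformly improvable, so that (iii) of Theorem 5 holds.

On $\{N\ge n\}$, the two descriptions of $N$ must give the same critical value for $L_n$. Hence $\kappa_n=A_n/A$ is finite and
$$S_{n-1}+\lambda_n=\kappa_n(1+R_{n-1}),\qquad S_n=\kappa_nR_n.$$
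For $n\ge2$, the variable $R_{n-1}$ is nondegenerate on this event, so $\kappa_{n-1}=\kappa_n=\lambda_n$. Thus, for one $\kappa>0$ and all $n\ge1$,
$$S_n=\kappa R_n,\qquad A_n=\kappa A,\qquad g_n=1+\kappa\, d_{n+1}(N).$$

Let $\tau_s\ge1$ be the number of further observations until the Shiryayev–Roberts statistic, started at $s$, is at least $A$. By optimality, $v_n(\kappa s,n+\tau_s)\ge0$ for almost every $s<A$. By (16), this quantity is at most $0$ for $s>A$. It is continuous at $s=A$ by dominated convergence, because $\tau_s\le\tau_0$, the summands are bounded, and ties have probability zero. So it vanishes at $s=A$.

It follows that $\sum_{j\ge0}g_{n+j}\mathbf P_\infty(\tau_A>j)$ does not depend on $n$. Subtracting consecutive equations gives
$$g_n=\mathbf E_\infty\, g_{n+\tau_A},\qquad n\ge1.$$
This equation extends $(g_n)_{n\ge1}$ backward to a bounded harmonic function for a random walk on $\mathbb Z$. By the Choquet–Deny theorem [2], such a function is invariant under every possible step. As $\mathbf P_\infty(\tau_A=1)>0$, it is constant. This proves the first assertion.

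In the normal case, coupling shows that $\delta(s)=d_1(N_A^s)$ is strictly decreasing. Given $R_0=s$ and $R_1<A$, the variable $\log R_1$ is a truncated normal whose location parameter increases strictly with $s$. By the monotone likelihood ratio property,
$$\chi(s)=\mathbf E_\infty(\delta(R_1)\mid R_0=s,\ R_1<A)$$
is strictly decreasing. Therefore
$$d_3(N_A^0)=\mathbf E_\infty(\chi(R_1)\mid N_A^0>2)<\chi(0)=d_2(N_A^0).\qquad\square$$

Under the same density condition, Theorem 5 also excludes a nondegenerate random head start, as used in [13, 23], since the resulting stopping time is not a function of the observations.

**4. Numerical examples.** The construction in Theorem 1 was designed for generality, and its gain is small. Theorem 4 and Corollary 1 give no estimate of the factor in (1). To see the size of a gain in a simple case, we use the exponential model of [8, 23], where no simulation is needed.

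Let $f_0(x)=e^{-x}$ and $f_1(x)=2e^{-2x}$ for $x>0$. Then $L_n$ is uniform on $(0,2)$ before the change and has density $l/2$ after it. Fix $1<A\le2$ and a function $\varphi:(0,1)\to(0,1]$. Put
$$V_1=L_1/A,\qquad V_n=\frac{L_n}{2\varphi(V_{n-1})},\qquad N=\inf\{n:V_n\ge1\}.$$
Given the past and no alarm, $V_n$ is uniform on $(0,1)$ before the change and has density $2v$ after it. Define
$$I_1=\int_0^1\varphi(v)\,dv,\qquad I_2=\int_0^1\varphi(v)^2dv,\qquad I_3=\int_0^12v\varphi(v)^2dv.$$
For $n\ge1$,
$$\mathbf P_\infty(N>n)=\frac A2I_1^{n-1},\qquad \mathbf P_1(N>n)=\frac{A^2}4I_3^{n-1}.$$
For $n\ge k\ge2$ we have $\mathbf P_k(N>n\mid N\ge k)=I_2I_3^{n-k}$.

CUSUM with log-likelihood ratio scores and $h=\log A$ corresponds to $\varphi(v)=\frac12\min(A,1/v)$. It has
$$I_1=\frac{1+h}2,\qquad I_2=\frac{2A-1}4,\qquad I_3=\frac{1+2h}4.$$
For a competitor $M$, take $\varphi(v)$ proportional to $1/(1+(e^t-1)v)$ and scaled to have the same $I_1$. This is a weighted Shiryayev–Roberts procedure with the same false alarm distribution as CUSUM. Provided that $\varphi\le1$, it has
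$$I_2=\frac{2I_1^2(\cosh t-1)}{t^2},\qquad I_3=\frac{2I_1^2(t-1+e^{-t})}{t^2}.$$

TABLE 1
*Delays of CUSUM and of a competitor with the same false alarm distribution*

| $A$ | $t$ | $\mathbf E_\infty T=\mathbf E_\infty M$ | $d_1(T)$ | $d_1(M)$ | $d_k(T),\ k\ge2$ | $d_k(M),\ k\ge2$ |
|---|---|---|---|---|---|---|
| 1.2 | 0.10 | 2.468 | 0.546 | 0.544 | 0.531 | 0.528 |
| 1.4 | 0.25 | 3.110 | 0.842 | 0.833 | 0.774 | 0.763 |
| 1.6 | 0.40 | 4.019 | 1.243 | 1.219 | 1.068 | 1.043 |
| 1.7 | 0.50 | 4.622 | 1.491 | 1.443 | 1.238 | 1.194 |

In every row of Table 1 we have $\varphi\le1$, and both $I_2$ and $I_3$ are smaller for $M$ than for CUSUM. In these examples, therefore, CUSUM is stochastically dominated at every change time by a procedure that needs no randomization.
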